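# Reduction of dimension for nonlinear dynamical systems: the least degree of the reduced equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how simple a scalar equation equivalent to a polynomial system of dimension $n$ and degree $d$ can be, when any rational function of the state may serve as the unknown. Under two conditions on the leading terms, which hold generically, every such equation has degree at least $(d-1)^{n-1}$ in its highest derivative. An explicit equation $y^{(n)}=R(y,\dots,y^{(n-1)})$ with $R$ rational then exists only for $n=d=2$. In particular, a generic quadratic system in three variables has no rational jerk form. For generic planar systems the least degree is exactly $d-1$. For generic systems of large degree in any dimension it equals $\prod_{k=1}^{n-1}(1+k(d-1))$, up to an additive constant depending only on $n$.

**Keywords:** reduction of dimension · differential elimination · jerk equations · primitive element · holomorphic foliations

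## 1 Introduction

Replacing a system of first-order equations by one equation of higher order is a common first step in the study of nonlinear dynamics. Harrington and Van Gorder [1] applied differential elimination to many chaotic systems, and classified them as completely reducible, partially reducible or irreducible according to whether the computation finished. In fact every state variable of a polynomial system satisfies an algebraic ODE, by a classical transcendence degree argument recalled in Section 2.1. What distinguishes the systems is the complexity of that ODE. The most convenient outcome is an equation which can be solved rationally for its highest derivative, as happens for the Rössler and Lorenz systems. In dimension three this is called a jerk equation, and Eichhorn, Linz and Hänggi [2] found wide classes of systems which possess one.

For a prescribed unknown, much is now known. Degree bounds were given by D'Alfonso, Jeronimo and Solernó [3], and bounds on the Newton polytope by Mukhina and Pogudin [4,5] and by Jeronimo and Lanciano [6]. By [4, Theorem 3], the minimal equation of a coordinate of a generic system of dimension $n$ and degree $d$ has order $n$, and its degree in the highest derivative is

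$$\beta(n,d)=\prod_{k=1}^{n-1}\bigl(1+k(d-1)\bigr).$$

These results leave open whether a better unknown gives a far simpler equation. Jaoui [7] proved that generic systems are strongly minimal, so that the order cannot be lowered. We know of no earlier lower bound for the degree which holds for all choices of the unknown. We prove such bounds here.

Consider

$$\dot x=v(x),\qquad x\in\mathbb C^n,\qquad \deg v=d,\qquad n,d\ge2, \tag{1}$$

and put $K=\mathbb C(x)$ and $\delta=\sum v_i\,\partial/\partial x_i$. An *observable* is a nonconstant $h=A/B\in K$, with $A,B$ coprime polynomials. We set $\deg h=\max(\deg A,\deg B)$ and

$$r(h)=[K:\mathbb C(h,\delta h,\dots,\delta^{n-1}h)],$$

with $r(h)=0$ if these $n$ functions are algebraically dependent. We call $h$ *primitive* if it generates $K$ together with its derivatives, so that the state can be recovered from it. The scalar equations birationally equivalent to (1) are the minimal equations of the primitive observables, and such an equation has degree $r(h)$ in its highest derivative. Primitive observables exist [8]. We study

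$$\rho(v)=\min\{r(h): h\text{ primitive}\}.$$

Thus $\rho(v)=1$ exactly when a birational change of variables turns (1) into an explicit equation $y^{(n)}=R(y,\dots,y^{(n-1)})$.

Our first result uses two conditions on the terms of degree $d$, stated in Section 2.2. The lower-order terms are arbitrary.

**Theorem 1.** *Suppose that (H1) and (H2) hold. Then every observable satisfies*

$$r(h)\ \ge\ (d-1)^{n-1}\deg h .$$

*Moreover, $\rho(v)=1$ if and only if $n=d=2$.*

We call $v$ *generic* if its coefficients are algebraically independent over $\mathbb Q$. Almost every $v$ is generic.

**Theorem 2.** *A generic system satisfies (H1) and (H2), and the following hold.*

*(i) If $n=2$, then $\rho(v)=d-1$.*

*(ii) For each $n$ there is $d_0(n)$ such that, for $d\ge d_0(n)$,*

$$\beta(n,d)-C_n\ \le\ \rho(v)\ \le\ \beta(n,d),\qquad C_n=(2n-1)\,\beta(n,3n-1).$$

*For such $d$, every observable with $\deg h\ge2$ has $r(h)>\beta(n,d)$.*

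So $\rho(v)\sim(n-1)!\,d^{n-1}$ as $d\to\infty$. No rational change of variables saves more than a bounded amount over eliminating all but one coordinate, and every optimal unknown is a ratio of affine functions. The question is modelled on Noether's theorem on the gonality of plane curves and on the degree of irrationality of hypersurfaces [9]. For $n=2$ our lower bound is a form of the tangency formula for foliated surfaces [10].

Section 2 sets up the algebra and proves Theorem 1. Section 3 treats examples, including explicit systems with no rational jerk form, and proves Theorem 2(i). Section 4 proves Theorem 2(ii), and Section 5 discusses what remains open. The genericity of (H1) and (H2) is verified in Appendix A.

## 2 Algebraic approach to the reduced equation

### 2.1 Algebra preliminaries

Write $e=d-1$, $y_j=\delta^jh$ and $k_j=\mathbb C(y_0,\dots,y_{j-1})$. Since $K$ has transcendence degree $n$, the functions $y_0,\dots,y_n$ are algebraically dependent. Hence every observable satisfies an algebraic ODE of order at most $n$. This applies to every state variable of every system in the tables of [1].

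Differentiating the minimal relation shows that all higher derivatives lie in $k_{n+1}$. If $h$ is primitive, then $K=k_n(y_n)$, so the minimal equation has degree $r(h)$ in $y_n$, as claimed above. The fields $k_j$ are unchanged when $h$ is replaced by a Möbius transform of itself. Thus $r(h)$ depends only on the pencil spanned by $A$ and $B$.

A subvariety is *invariant* under a vector field if the field preserves its ideal. We use the standard facts that intersections, singular loci and irreducible components of invariant varieties or schemes are invariant [11].

### 2.2 Behavior at infinity

Let $H\subset\mathbb P^n$ be the hyperplane at infinity, and let $g$ be the homogeneous part of $v$ of degree $d$. In the chart $w_0=1/x_n$, $w_i=x_i/x_n$ $(0<i<n)$, the field $D=w_0^{e}\delta$ is polynomial:

$$Dw_0=-w_0\tilde v_n,\qquad Dw_i=\tilde v_i-w_i\tilde v_n,\qquad \tilde v_i=w_0^dv_i. \tag{2}$$

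The other charts are similar, and the resulting fields agree up to units. The hyperplane $H=\{w_0=0\}$ is invariant. Our conditions are the following.

**(H1)** No irreducible subvariety $W\subset H$ with $0<\dim W<n-1$ is invariant under $D$.

**(H2)** $D$ has finitely many zeros on $H$. At none of them are all $n$ eigenvalues of its linear part positive integer multiples of a single complex number (possibly zero).

Both conditions depend only on $g$. Indeed, suppose that the origin of the chart is a zero of $D$. Put $\lambda=g_n(p)$ and $M=(\partial g_i/\partial x_j(p))_{i,j<n}$, where $p=(0,\dots,0,1)$. By (2), the eigenvalues are

$$-\lambda\quad\text{and the eigenvalues of } M-\lambda I. \tag{3}$$

Let $\nu$ be a divisorial valuation of $K$, that is, a discrete valuation, trivial on $\mathbb C$, whose residue field $\kappa$ has transcendence degree $n-1$. It is the order of vanishing along a prime divisor on some smooth model. Let $\mathcal O$ be its valuation ring, and denote residues by a bar.

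Suppose that the center of $\nu$ in $\mathbb P^n$ lies in $H$. Choose a chart with all $w_i\in\mathcal O$, so that $\nu(w_0)>0$. Take local coordinates $t=t_1,t_2,\dots,t_n$ at a general point of the divisor, with $\nu(t)=1$, and write

$$D=\alpha_1\,t\frac{\partial}{\partial t}+\sum_{i\ge2}\alpha_i\frac{\partial}{\partial t_i},\qquad b=-\min_i\nu(\alpha_i),\qquad \theta=t^bD.$$

The derivation $\theta$ preserves $\mathcal O$ and $t\mathcal O$, so it induces a derivation $\bar\theta$ of $\kappa$.

The next lemma is a version of the known fact that singularities which are neither nilpotent nor radial are canonical [12]. We include a direct proof.

**Lemma 1.** *If (H2) holds, then $b\ge0$ and $\bar\theta\ne0$.*

*Proof.* Suppose first that $\bar\theta=0$. Then $t^b\alpha_1$ is a unit, and $\theta f/f\equiv\nu(f)\,t^b\alpha_1 \pmod t$ for all $f\neq0$. Taking $f=w_0$ shows that $t^b\tilde v_n$ is a unit. Since $\tilde v_n\in\mathcal O$, we get $b\le0$.

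Consequently, if either assertion fails, then $\alpha_1\in\mathcal O$ and $\alpha_i\in t\mathcal O$ for $i\ge2$. This gives

$$Df\equiv\nu(f)\,\alpha_1f\pmod{t^{\nu(f)+1}\mathcal O}\qquad(f\neq0). \tag{4}$$

In particular all $Dw_i$ lie in $t\mathcal O$. So $D$ vanishes on the center of $\nu$, which by (H2) is a point $p$.

Let $\mathfrak m$ be the maximal ideal of the local ring of $\mathbb P^n$ at $p$, and put $F_k=\{f\in\mathfrak m:\nu(f)\ge k\}$ for $k\geq 1$. Since $\mathfrak m^{k+1}\subset F_{k+1}$, the quotient $F_k/F_{k+1}$ is a finite-dimensional complex subspace of $t^k\mathcal O/t^{k+1}\mathcal O\cong\kappa$. By (4), $D$ acts on it as multiplication by $k\bar\alpha_1$. Some such quotient is nonzero, so $\bar\alpha_1$ is algebraic over $\mathbb C$ and is therefore a complex number.

Write $dw_0\wedge\dots\wedge dw_{n-1}=J\,dt_1\wedge\dots\wedge dt_n$. Any $f\in\mathfrak m\setminus\mathfrak m^2$ is part of a coordinate system at $p$. Computing the Jacobian in that system gives $\nu(J)\ge\nu(f)-1$. Hence $F_k\subset\mathfrak m^2$ for large $k$, and $\mathfrak m/\mathfrak m^2$ is a quotient of $F_1/F_k$. All eigenvalues of $D$ on $\mathfrak m/\mathfrak m^2$ are therefore positive integer multiples of $\bar\alpha_1$, contrary to (H2). ∎

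### 2.3 Proof of Theorem 1

We impose the equations $y_j=\text{const}$ one at a time, and show that each multiplies the degree of the solution set by at least $e$.

Suppose that $y_0,\dots,y_{j-1}$ are algebraically independent. Let $Z_j\subset\mathbb P^n_{k_j}$ be the closure of the generic fiber of $(y_0,\dots,y_{j-1})$. It is a variety over $k_j$ of dimension $n-j$, with function field $K$. Let $N_j$ be its degree. Then $N_1=\deg h$ and $N_n=r(h)$.

Let $1\le j\le n-1$. Each prime divisor $P$ on the normalization of $Z_j$ has positive degree with respect to the hyperplane class. It defines a divisorial valuation $\nu_P$ of $K$ which is trivial on $k_j$. Intersecting with $H$ gives

$$N_j=\sum_{P\text{ over }H}\nu_P(w_0)\deg P. \tag{5}$$

If $y_j$ is transcendental over $k_j$, then its generic fiber on the normalization is linearly equivalent to its polar divisor, and maps birationally onto $Z_{j+1}$. Hence

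$$N_{j+1}=\sum_P\max\{0,-\nu_P(y_j)\}\deg P. \tag{6}$$

**Lemma 2.** *Assume (H1) and (H2). Let $P$ lie over $H$, and let $b_P\ge0$ be the integer $b$ attached to $\nu_P$.*

*(a) We have $-\nu_P(y_j)=e\,\nu_P(w_0)+b_P$.*

*(b) If $j\ge2$ and $b_P=0$, then the center of $\nu_P$ in $\mathbb P^n$ is a point, and $j=n-1$.*

*Proof.* Put $a=e\,\nu_P(w_0)+b_P>0$, so that $t^a\delta$ is a unit multiple of $\theta$. Let $P'\subset H_{k_j}$ be the image of $P$. Normalization is finite, so $\dim P'=n-j-1$, and $\kappa$ is finite over $k_j(\bar w_1,\dots,\bar w_{n-1})$.

(a) We claim that $\bar\theta$ does not vanish on $k_j$. Suppose that it does. Since $\bar\theta\ne0$ by Lemma 1, we have $\dim P'\ge1$, and $\bar\theta\bar w_i\neq0$ for some $i$. As $Dw_i\in\mathcal O$, this forces $b_P=0$, so $\theta=D$.

Now let $F\in k_j[w_1,\dots,w_{n-1}]$ vanish on $P'$. Applying $\bar\theta$ to $F(\bar w)=0$ shows that $DF$ vanishes on $P'$, where $D|_H$ is extended $k_j$-linearly. Thus $P'$ is invariant. Specializing $y_0,\dots,y_{j-1}$ to general complex values gives an invariant subvariety of $H$ of dimension $n-j-1$. This dimension lies between $1$ and $n-2$, which contradicts (H1) and proves the claim.

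Hence $\bar\theta\bar y_i\ne0$ for some $i\le j-1$, which means that $\nu_P(y_{i+1})=-a$. Since $y_1,\dots,y_{j-1}$ are units, $i=j-1$.

(b) If $b_P=0$, then $D$ preserves $t\mathcal O$, so the center is invariant. Suppose that the center is $H$, so that $\kappa=\mathbb C(H)$. Since $y_1$ is a unit and $a>0$, we have $\bar\theta\bar y_0=0$. Then $\bar y_0$ is a nonconstant first integral of $D|_H$. Its fibers are invariant and have dimension $n-2\ge1$, contrary to (H1). So, again by (H1), the center is a point. Then $\dim P'=0$, that is, $j=n-1$. ∎

The variety $Z_j$ has positive dimension, so it meets $H$. By Lemma 2(a), $y_j$ has a pole and is therefore transcendental over $k_j$. Combining (5) and (6), we obtain

$$N_{j+1}\ \ge\ eN_j+\sum_{P\text{ over }H}b_P\deg P\ \ge\ eN_j. \tag{7}$$

Induction on $j$ gives $r(h)\ge e^{n-1}\deg h$.

It remains to decide when $r(h)=1$ is possible. The bound excludes $d\ge3$. If $n\ge4$, then Lemma 2(b) with $j=2$ gives $N_3>eN_2$, so $r(h)\ge2$.

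Let $n=3$ and $d=2$, and suppose that $r(h)=1$. By (7), $\deg h=1$ and $Z_2$ is a line whose point at infinity has $b_P=0$. By Lemma 2(b), this point is a fixed complex point of $H$, which we take to be the direction of the $x_3$-axis. Then $x_1,x_2\in k_2$. Since $\mathbb C(x_1,x_2)$ is algebraically closed in $K$, we get $k_2=\mathbb C(x_1,x_2)$. After an affine change of $(x_1,x_2)$ and a Möbius transformation of $h$, there are two cases.

- If $h=x_1$, then $\mathbb C(x_1,v_1)=\mathbb C(x_1,x_2)$. So $v_1$ is free of $x_3$ and has degree one in $x_2$. Hence $x_1$ divides $g_1$.
- If $h=x_1/x_2$, then $x_2v_1-x_1v_2=x_2^2y_1$ is free of $x_3$. So $x_2g_1-x_1g_2$ is a form in $x_1,x_2$ alone. After a linear change of these two variables it is divisible by $x_1$, and again $x_1$ divides $g_1$.

In both cases the line $x_1=0$ in $H$ is invariant, contrary to (H1).

Finally, let $n=2$. The binary form $x_2g_1-x_1g_2$ has a root, which we take to be the direction of the $x_2$-axis. Then $v_1$ has no term $x_2^d$, so $r(x_1)=\deg_{x_2}v_1\le d-1$. Together with the lower bound, this gives

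$$r(x_1)=d-1. \tag{8}$$

For $d=2$ we obtain $\rho(v)=1$. This completes the proof of Theorem 1. ∎

## 3 Reduction of dimension: applications

### 3.1 Qi–Chen–Du–Chen–Yuan system

The system

$$\dot x=a(y-x)+yz,\qquad \dot y=bx-y-xz,\qquad \dot z=xy-cz$$

is the main example of irreducibility in [1]. It shows how much a good choice of unknown can achieve. For $u=y/x$, the first two equations give

$$z=\frac{b+(a-1)u-au^2-\dot u}{1+u^2}.$$

The third reads $\dot z+cz=ux^2$, and its logarithmic derivative is

$$\frac{\ddot z+c\dot z}{\dot z+cz}=\frac{\dot u}{u}+2a(u-1)+2uz.$$

Substituting for $z$ gives an explicit third-order equation for $u$. Its solutions determine the state up to the symmetry $(x,y)\mapsto(-x,-y)$, so $r(u)=2$. Theorem 1 does not apply here, since the lines $x=\pm iy$ in $H$ are invariant.

### 3.2 Jouanolou systems

Let $d\ge2$, let $q_1,q_2,q_3$ be arbitrary polynomials of degree less than $d$, and consider

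$$\dot x=y^d+q_1,\qquad \dot y=z^d+q_2,\qquad \dot z=x^d+q_3. \tag{9}$$

**Corollary 1.** *No system (9) is birationally equivalent to a jerk equation. Moreover, $\rho\ge(d-1)^2$.*

*Proof.* Jouanolou [13] proved that the foliation of $\mathbb P^2$ defined by $g=(y^d,z^d,x^d)$ has no invariant algebraic curve for $d\ge2$. This is (H1), and it implies that the zeros on $H$ are finite in number.

If $g(p)=\lambda p$ with $p=(x,y,z)\ne0$, then $\lambda xyz\ne0$ and $(xyz)^{d-1}=\lambda^3$. The Jacobian matrix of $g$ at $p$ has characteristic polynomial $X^3-d^3\lambda^3$, and $p$ is an eigenvector with eigenvalue $d\lambda$. By (3), the eigenvalues of $D$ are proportional to $-1$, $d\omega-1$ and $d\omega^2-1$, where $\omega=\exp(2\pi i/3)$. Thus (H2) holds, and Theorem 1 applies. ∎

When all $q_i$ vanish, we have $\dot x=y^d$ and $\ddot x/\dot x=d\,z^d/y$, so $r(x)=d^2$. The logarithmic derivative of $z^d/y$ is $d\,x^d/z-z^d/y$. This recovers $z$ and then $y$, so $x$ is primitive. Hence $(d-1)^2\le\rho\le d^2$, and Theorem 1 is asymptotically sharp for $n=3$.

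### 3.3 Planar systems

We now prove Theorem 2(i). By Appendix A, Theorem 1 and (8), it suffices to show that the coordinate $x_1$ in (8) is primitive when $v$ is generic.

The pairs $(v,p)$, with $p$ a zero of $D$ on $H$, form an irreducible variety over $\mathbb Q$ of the same dimension as the space of fields $v$. If $v$ is generic, then $(v,p)$ is a generic point of this variety.

In coordinates adapted to $p$, consider the condition that some fiber of $(x_1,v_1)$ consists of $d-1$ distinct points on which $\delta^2x_1$ takes distinct values. This condition is open and implies that $x_1$ is primitive. It holds for $v=(x_2^{d-1},x_2^2)$, because $\delta^2x_1=(d-1)x_2$ on the fiber $x_1=0$, $v_1=1$. Hence it holds at the generic point. ∎

## 4 Reductions of $n$-dimensional dynamical systems

Theorem 1 rules out observables of large degree. Those of bounded degree depend on a bounded number of parameters. We show that each of them is efficient only for a set of systems of high codimension.

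### 4.1 Counting solutions

Let $V$ be the space of fields of degree at most $d$, and put $\Phi=(y_0,\dots,y_{n-1})$. We use three elementary facts.

**(F1)** The sum of the multiplicities of the isolated points of any fiber of $\Phi$ in $\{B\ne0\}$ is at most $r(h)$. Indeed, near an isolated point of multiplicity $\mu$, the map $\Phi$ is a $\mu$-sheeted branched cover.

**(F2)** For fixed $h$ and $R\ge1$, the set $\{v\in V:r(h)<R\}$ is a Zariski closed cone. Its complement consists of those $v$ for which some fiber contains $R$ distinct points with nonzero Jacobian. This condition is constructible, and it is open by the implicit function theorem. Rescaling $v$ does not change $r(h)$.

**(F3)** A closed cone which meets an $N$-dimensional linear subspace only at $0$ has codimension at least $N$.

The exceptional sets obtained below, after taking the union over all auxiliary parameters, are constructible and defined over $\mathbb Q$. A generic $v$ therefore avoids them whenever they have dimension less than $\dim V$.

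Both of our estimates use the same local model. For $s\ge2$ and variables $u=(u_1,\dots,u_{n-1})$, put

$$E_s=\sum_iu_i^s\frac{\partial}{\partial u_i},\qquad \ell=\sum_i2^iu_i.$$

**Lemma 3.** *The forms $E_s^k\ell$, $1\le k\le n-1$, have degrees $1+k(s-1)$ and no common zero other than $0$.*

*Proof.* Up to a nonzero constant, $E_s^k\ell=\sum_i2^iu_i\,(u_i^{s-1})^k$. At a nonzero common zero, group the indices with $u_i\neq0$ according to the value of $u_i^{s-1}$. By the Vandermonde determinant, $\sum2^iu_i$ vanishes over each group. This is impossible, since the $u_i$ in a group have equal modulus and the largest power of $2$ exceeds the sum of the others. ∎

If $n-1$ germs in $u$ have lowest-order forms with no common nonzero root, then their intersection multiplicity at $0$ is the product of the degrees of these forms [14, §12.4]. For the degrees in Lemma 3, this product is $\beta(n,s)$.

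### 4.2 Observables of bounded degree

**Proposition 1.** *Let $v$ be generic, let $m\ge1$, and suppose that $s=d+4-2\binom{m+n}{n}\ge2$. Then every observable of degree $m$ satisfies $r(h)\ge m\,\beta(n,s)$.*

*Proof.* Put $N=d-s+1=2\binom{m+n}{n}-3$. Pencils of polynomials of degree at most $m$ form a Grassmannian of dimension $N-1$. So it suffices to show, for each fixed $h$ of degree $m$, that the cone $\{v:r(h)<m\beta(n,s)\}$ has codimension at least $N$.

Choose affine coordinates $(t,u)$ in which $\Gamma=\{u=0\}$ is a general line and the origin is a general point of $\Gamma$. Then $h|_\Gamma$ has degree $m$, and $h$ is regular at the origin with $\partial_th\ne0$. Replacing $t$ by a suitable linear form, we may assume that the linear part of $h$ at the origin is $t+\ell(u)$. Expand

$$h(t,u)=h(t,0)+\ell_t(u)+O(|u|^2),\qquad \ell_0=\ell.$$

By Lemma 3, the forms $E_s^k\ell_t$, $1\le k\le n-1$, have no common nonzero root for $t=0$. The same therefore holds for all but finitely many $t$.

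Consider the $N$-dimensional subspace of $V$ consisting of the fields $\varphi(t)E_s$ with $\deg\varphi<N$. For such a field,

$$\delta^kh=\varphi(t)^kE_s^k\ell_t(u)+O\bigl(|u|^{2+k(s-1)}\bigr)\qquad(k\ge1).$$

Let $\varphi\ne0$ and let $c$ be general. The hypersurface $h=c$ meets $\Gamma$ transversally in $m$ points $(t_0,0)$, with $\varphi(t_0)\neq0$ and with $t_0$ outside the finite set above. At each of them, $u$ is a coordinate system on the hypersurface, and $\delta^kh$ has lowest-order form $\varphi(t_0)^kE_s^k\ell_{t_0}$.

Each of the $m$ points is therefore isolated in $\Phi^{-1}(c,0,\dots,0)$, with multiplicity $\beta(n,s)$. By (F1), $r(h)\ge m\beta(n,s)$ for every nonzero field in our subspace. Now (F2) and (F3) give the required codimension. ∎

### 4.3 Ratios of affine functions

For $m=1$ the loss in Proposition 1 can be reduced to a constant.

**Proposition 2.** *Let $v$ be generic and $d\ge2n^2$. Then every observable of degree one satisfies $r(h)\ge\beta(n,d)-C_n$.*

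*Proof.* Let $\Lambda\subset\mathbb P^n$ be the base locus of the pencil of $h=A/B$, a linear space of codimension two. Choose $c$ such that $L=A-cB$ is nonconstant, and let $Y\ne H$ be the hyperplane $L=0$. The flags $\Lambda\subset Y$ form a family of dimension $2n-1$. Put $S=\Lambda\cup(Y\cap H)$, which has dimension $n-2$.

Let $T\subset Y$ be the scheme defined by the polynomials $\delta^kL$, $0\le k\le n-1$, each homogenized to degree $1+ke$. Outside $S$ we have $h-c=L/B$ with $B$ a unit, so there $T$ coincides with $\Phi^{-1}(c,0,\dots,0)$. If $T$ is finite, its length is $\beta(n,d)$ by Bézout's theorem. A positive-dimensional component of $T$ would meet $Y\cap H$. By (F1), it therefore suffices to prove two statements for generic $v$ and all flags:

1. $T$ has at most $2n-1$ points on $S$.
2. The local length of $T$ at each of them is at most $\beta(n,3n-1)$.

We first describe $T$ near a point $p\in S$. If $p$ is affine, put $D=\delta$ and $G=L$. If $p\in H$, take $D$ as in (2) and put $G=w_0L$. In the latter case the functions $G_k=w_0^{1+ke}\delta^kL$ satisfy $DG_k=G_{k+1}-(1+ke)\tilde v_nG_k$. So in both cases $T$ is defined near $p$ by

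$$G,\ DG,\ \dots,\ D^{n-1}G.$$

The function $G$ is affine in the chart. When $p\in H$, it is linearly independent of $w_0$, because $Y\ne H$.

*Proof of 1.* The condition $p\in T$ depends only on the $(n-2)$-jet at $p$ of the components of $v$, or of $\tilde v$ if $p\in H$. We claim that it has codimension at least $n-1$ in the space of these jets. For $p\in H$, equation (2) allows us to use the jets of $Dw_0/w_0,Dw_1,\dots,Dw_{n-1}$ as free coordinates.

The equation $D(p)=0$ imposes at least $n-1$ conditions. If $D(p)\ne0$, then $DG(p)=0$ is one condition. For $2\le k\le n-1$, the number $D^kG(p)$ is the $(k-1)$-st derivative of $DG$ in the direction $D(p)$, plus terms involving only lower-order jets. Each of these $n-2$ equations is thus a further independent condition, and the claim follows.

Forms of degree $d\ge2n(n-1)-1$ have independent $(n-2)$-jets at any $2n$ distinct points. So the tuples consisting of a flag, $2n$ distinct points of $S$, and a field $v$ for which all these points lie in $T$, form a set of dimension at most

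$$(2n-1)+2n(n-2)+\dim V-2n(n-1)=\dim V-1.$$

This proves 1.

*Proof of 2.* Fix a flag and $p\in S$. Choose affine coordinates $(\tau,u)$ in the chart, centered at $p$, such that $G=\tau+\ell(u)$, with $\tau=w_0$ if $p\in H$. Since $3n-1\le d$, every linear combination of $E_2,\dots,E_{3n-1}$ occurs as $D$ for some $v\in V$. For $p\in H$ this follows from (2) with $\tilde v_n=0$. We obtain a subspace of $V$ of dimension $3n-2$.

Take a nonzero element of this subspace, and let $a_sE_s$ be its lowest nonzero term. On $G=0$, the functions $u$ are coordinates, and $D^kG$ has lowest-order form $a_s^kE_s^k\ell$. By Lemma 3, the length of $T$ at $p$ is $\beta(n,s)\le\beta(n,3n-1)$.

By semicontinuity, the fields for which this length exceeds $\beta(n,3n-1)$, or is infinite, form a closed cone. By (F3), this cone has codimension at least $3n-2$. The pairs consisting of a flag and a point $p\in S$ have only $3n-3$ parameters, which proves 2. ∎

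### 4.4 Proof of Theorem 2(ii)

For generic $v$, the minimal equation of $x_1$ has order $n$ and degree $\beta(n,d)$ in its highest derivative [4, Theorem 3]. Bézout's theorem gives $r(x_1)\le\beta(n,d)$. Hence $x_1$ is primitive and $\rho(v)\le\beta(n,d)$.

Now fix $n$ and let $d\to\infty$, so that $\beta(n,d)=(n-1)!\,d^{n-1}+O(d^{n-2})$. Let $h$ have degree $m$.

- If $m>(n-1)!$, then Theorem 1 gives $r(h)\ge\bigl((n-1)!+1\bigr)(d-1)^{n-1}$.
- If $2\le m\le(n-1)!$, then Proposition 1 gives $r(h)\ge2(n-1)!\,d^{n-1}-O(d^{n-2})$.
- If $m=1$, then Proposition 2 gives $r(h)\ge\beta(n,d)-C_n$.

The implied constants depend only on $n$. In the first two cases $r(h)>\beta(n,d)$ for all large $d$, and the theorem follows. ∎

## 5 Discussion

Every polynomial system reduces to a scalar ODE, but the explicit reductions available for the Rössler and Lorenz systems are exceptional. For a generic system, apart from the quadratic planar case, no rational change of variables produces one. For large $d$, the high degree met in differential elimination belongs to the system itself, and is essentially unaffected by the choice of unknown.

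The results concern rational changes of variables which preserve time. They do not restrict smooth conjugacies, time reparametrizations or integro-differential reductions. The statements about $\rho$ also require that the whole state be recoverable, although the bounds on $r(h)$ hold for all observables.

Several questions remain. We have not optimized $C_n$ or $d_0(n)$, and we do not know the exact value of $\beta(n,d)-\rho(v)$ for $n\ge3$. For fixed $d$ and large $n$, there is a wide gap between Theorem 1 and the upper bound $\beta(n,d)$. Finally, systems from applications often have invariant subvarieties at infinity, and it would be useful to extend Lemma 2 to them.

## Appendix A: Generic leading terms

We show that (H1) and (H2) hold when the coefficients of $g$ are algebraically independent. For (H1) we adapt the approach of Coutinho and Pereira [15], and we claim no novelty for it. Put $q=n-1$.

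**Condition (H2).** The pairs $(g,p)$, with $p\in H$ a zero of $D$, form a vector bundle over $H$ whose total dimension equals that of the space of all $g$. If $g$ is generic, then every such pair is a generic point of this bundle over $\mathbb Q$. In particular there are finitely many zeros. Since $\lambda$ and $M$ in (3) are unconstrained, the eigenvalues at each zero are linearly independent over $\mathbb Q$. This proves (H2).

The same argument applies to tuples $(g,p,\xi_1,\dots,\xi_q)$, where the $\xi_i$ are independent eigendirections in $T_pH$. The choice of $(p,\xi)$ has $q^2$ parameters and imposes $q^2$ independent linear conditions on $g$. Hence all tuples over a generic $g$ are generic points of one irreducible variety. It follows that every permutation of the eigendirections at $p$ is induced by an automorphism of $\mathbb C$ fixing $g$ and $p$.

**Condition (H1).** We may assume that $q\ge2$. Lins Neto and Soares [16] proved that an open dense set of foliations by curves of degree $d\ge2$ on $\mathbb P^q$ have no invariant algebraic curve. This set contains a foliation defined by a generic $g$. Applying automorphisms of $\mathbb C$, we see that no generic $g$ has an invariant curve.

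Suppose that (H1) fails, and let $W$ be a counterexample of least dimension $k$. Then $2\le k<q$, and by minimality the singular locus of $W$ is a finite set of zeros of $D$.

We claim that $W$ contains a zero of $D$. Otherwise $W$ is smooth and $D$ defines a nonsingular foliation on it. The Lie bracket gives the normal bundle $\mathcal N$ of $W$ in $H$ a holomorphic partial connection along this foliation. Bott's vanishing theorem [17] then gives $c_1(\mathcal N)^k=0$. This is impossible, because $\mathcal N$ is a quotient of $TH|_W$ and so has ample determinant.

At a zero $p\in W$, the eigenvalues are linearly independent over $\mathbb Q$. So $D|_H$ is linear and diagonal in suitable formal coordinates, and its invariant ideals are monomial. Thus every formal branch at $p$ of an invariant variety is a coordinate subspace.

Choose a branch of $W$, corresponding to a set of $k$ eigendirections. A suitable automorphism of $\mathbb C$ fixing $g$ and $p$ takes $W$ to an invariant variety $W'$ having a branch which shares exactly $k-1$ of these directions. If $W'\ne W$, then $W\cap W'$ has an invariant component of dimension $k-1\ge1$. If $W'=W$, then the singular locus of $W$ has one. Either conclusion contradicts the minimality of $k$. ∎
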